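\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\zk}{\zeta_{\mathbb K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Extreme values of cyclotomic zeta functions]{Extreme values of cyclotomic zeta functions:\\ the dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dedekind zeta function of the $q$th cyclotomic field is as large as $\exp(\phi(q)^{1-o(1)})$ somewhere on the critical line below height $T$, provided that $q\to\infty$ and $\log q=(\log T)^{o(1)}$. The exponent $1$ is best possible, and it replaces the exponent $1/2$ given by the resonance method. For small $q$ we gain a factor $\sqrt2$ in the exponent of the bound of Bondarenko, Darbar, Hagen, Heap and Seip.
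\end{abstract}

\maketitle

\section{Introduction}

The largest known values of $L$-functions on the critical line come from Soundararajan's resonance method \cite{Sound}. Following work of Aistleitner \cite{A}, Bondarenko and Seip \cite{BS1,BS2} used it with very long resonators, and de la Bret\`eche and Tenenbaum \cite{BT} refined their construction to obtain
\[
\max_{t\in[0,T]}|\zeta(\tfrac12+it)|\geqs\exp\bigg((\sqrt2+o(1))\sqrt{\frac{\log T\log_3T}{\log_2T}}\bigg),
\]
where $\log_j$ is the $j$th iterate of the logarithm.

Let $q\geqs3$, let $\omega_q$ be a primitive $q$th root of unity, and put $\mb K=\mb Q(\omega_q)$. Then
\begin{equation}\label{factor}
\zk(s)=\prod_{\chi\bmod q}L(s,\chi'),
\end{equation}
where $\chi'$ is the primitive character inducing $\chi$. Improving on a result of Li \cite{Li}, Bondarenko, Darbar, Hagen, Heap and Seip \cite{BDHHS} proved that
\begin{equation}\label{old}
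\max_{t\in[0,T]}|\zk(\tfrac12+it)|\geqs\exp\bigg((1+o(1))\sqrt{\phi(q)}\sqrt{\frac{\log T\log_3T}{\log_2T}}\bigg)
\end{equation}
uniformly for $q\ll(\log_2T)^A$. From the growth of this bound with the degree $\phi(q)$ they deduced a dichotomy between the extreme values of $\zeta(s)$ and those of Dirichlet $L$-functions.

The square root of the degree is what one would expect if the factors in \eqref{factor} were independent. Our main result shows that for large $q$ the degree enters to the first power.

\begin{theorem}\label{main}
Let $A>70$ and $\varepsilon>0$. If $q$ is sufficiently large in terms of $A$ and $\varepsilon$, and $q\leqs\exp((\log T)^{1/A})$, then
\begin{equation}\label{new}
\max_{t\in[0,T]}|\zk(\tfrac12+it)|\geqs\exp\big(\phi(q)^{1-70/A-\varepsilon}\big).
\end{equation}
On the Generalised Riemann Hypothesis for Dirichlet $L$-functions (GRH), this holds for every $A>1$, with $1/A$ in place of $70/A$.
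\end{theorem}

If the factors were independent, the heuristic of Farmer, Gonek and Hughes \cite{FGH} would suggest that the maximum is at most $\exp(C\sqrt{\phi(q)\log T\log_2T})$. Theorem~\ref{main} shows unconditionally that this is false throughout the range
\[
(\log T)^{1+\varepsilon}\leqs q\leqs\exp((\log T)^{1/141}).
\]
There the logarithm of the maximum exceeds both this prediction and the logarithm of the right-hand side of \eqref{old} by a power of $q$.

For $q$ smaller than $\log T$ the resonance method gives more than \eqref{new}, and we complement Theorem~\ref{main} as follows.

\begin{theorem}\label{small}
Fix $A>0$ and $0<\eta<1$, and let $T\to\infty$. Uniformly for $q\ll(\log_2T)^A$, and on GRH uniformly for $q\leqs(\log T)^{1-\eta}$, we have
\begin{equation}\label{root2}
\max_{t\in[0,T]}|\zk(\tfrac12+it)|\geqs\exp\bigg((\sqrt2+o(1))\sqrt{\phi(q)}\sqrt{\frac{\log T\log_3T}{\log(q\log T)}}\bigg).
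\end{equation}
Unconditionally, for all $q\leqs(\log T)^{1-\eta}$ we have
\begin{equation}\label{middle}
\max_{t\in[0,T]}\log|\zk(\tfrac12+it)|\gg\sqrt{\frac{\phi(q)\log T}{q^\eta+\log_2T}}.
\end{equation}
\end{theorem}

When $q\ll(\log_2T)^A$ we have $\log(q\log T)\sim\log_2T$, so \eqref{root2} sharpens \eqref{old} in its whole range. The factor $\sqrt2$ was anticipated in \cite{BDHHS}. The two theorems meet at $q=(\log T)^{1+o(1)}$, and together with the convexity bound they give the following.

\begin{corollary}
Let $T\to\infty$ and $\log q=(\log T)^{o(1)}$. Then
\[
\max_{t\in[0,T]}\log|\zk(\tfrac12+it)|\geqs\big(\phi(q)+\sqrt{\phi(q)\log T}\,\big)^{1-o(1)}.
\]
If in addition $\log q/\log_2T\to\infty$, then
\[
\max_{t\in[0,T]}|\zk(\tfrac12+it)|=\exp\big(\phi(q)^{1+o(1)}\big).
\]
\end{corollary}

The closest work since \cite{BDHHS} is a preprint of Nyadjo Fonga \cite{F}, which states \eqref{old} with $\phi(q)$ in place of $\sqrt{\phi(q)}$, again for $q\ll(\log_2T)^A$. As far as we can see, its argument does not give this. In \cite[Sec.~3]{F} an asymptotic formula for the number of primes in the $k$th block, valid for $k=o(\log_2T)$, is used for all $k\leqs(\log_2T)^{\gamma\phi(q)}$ with $\gamma$ close to $1$. If one imposes $\gamma\phi(q)<1$, the same computation returns $\sqrt{\phi(q)}$. In other directions, Heap and Li \cite{HL} found simultaneous large values of a fixed number of $L$-functions, and Dong, Yang and Zhao \cite{DYZ} obtained values of Bondarenko--Seip size for some non-principal character to each prime modulus $q=T^{\theta+o(1)}\leqs T$, $\theta>0$.

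Theorem~\ref{main} does not come from resonating the small primes $p\equiv1\pmod q$. Its source is the absence of cancellation in $\sum e(-ap/q)$, summed over \emph{large} primes $p\equiv1\pmod q$. A formula used by Linnik \cite{Lin} and Sprind\v zuk \cite{Spr} relates such sums to the zeros. Informally, it says that near height $T$ the function $\log|\zk(\frac12+it)|$ contains, for each $a\leqs q$, a wave of amplitude $\sqrt{q/a}/\log T$ whose phase is $e(-a/q)a^{it}$ times a factor independent of $a$. If $p^{it}$ is close to $1$ for all $p\leqs(\log q)^B$, then the waves with $(\log q)^B$-smooth $a\leqs q/6$ are in phase, and their amplitudes add up to $q^{1-1/B+o(1)}/\log T$. Smooth numbers produce large character sums in the same way in the work of Granville and Soundararajan \cite{GS}.

There are two obstacles to making this rigorous. First, every fraction $a/b$ also contributes a wave, and these might cancel the others. We exclude this by polynomial approximation. Secondly, zeros off the critical line might account for the waves. To exclude this we need a weighted zero density estimate which saves more than $T^{\sigma-1/2}$. We deduce it from Wu's extension \cite{Wu} of the mean value theorem of Bettin, Chandee and Radziwi\l\l\ \cite{BCR}.

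We should say what remains open. For fixed $q$ we improve only the constant in \eqref{old}, and we do not decide the dichotomy of \cite{BDHHS}. We have no matching upper bound outside the range in the second part of the Corollary. The constant $70$ has not been optimised, and the threshold for $q$ in \eqref{new} is ineffective because we use Siegel's theorem.

Section~\ref{sec:sums} deals with the first obstacle and Section~\ref{sec:zeros} with the second. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorem~\ref{small} and the Corollary in Section~\ref{sec:small}.

Throughout, $n\coloneqq\phi(q)$, $e(x)\coloneqq e^{2\pi ix}$, $s=\sigma+it$, and $\nu(a)$ is the number of prime factors of $a$. Zeros $\rho=\beta+i\gamma$ are counted with multiplicity. We write $-\zk'/\zk(s)=\sum\Lambda_{\mb K}(m)m^{-s}$. If $m$ is a power of $p$ and $q'$ is the largest divisor of $q$ prime to $p$, then by \eqref{factor} we have $\Lambda_{\mb K}(m)=\phi(q')\log p$ when $m\equiv1\pmod{q'}$, and $\Lambda_{\mb K}(m)=0$ otherwise. In particular $0\leqs\Lambda_{\mb K}(m)\leqs\min(m,n)\Lambda(m)$, so that
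\begin{equation}\label{right}
|\log\zk(s)|\leqs\log\zeta(2)\qquad(\sigma\geqs3).
\end{equation}

\section{Extremal sums of Kloosterman fractions}\label{sec:sums}

Fix $B>1$, let $q$ be large, and put $P\coloneqq(\log q)^B$. Let $\mc P$ be a set of at least $P/(3\log P)$ primes in $(P/2,P]$, none of which divides $q$. Such sets exist, since $\nu(q)=o(P/\log P)$. Put $D\coloneqq\prod_{p\in\mc P}p$, so that $D\leqs e^P$. For $r\in[-\frac14,\frac14]$ and $|\xi|=1$ define
\[
\mc W(s)\coloneqq\prod_{p\in\mc P}\big(1+r\xi p^{1/2-s}+r\bar\xi p^{s-1/2}\big)=\sum_{ab\mid D}c(a,b)\Big(\frac ba\Big)^{s-1/2},
\]
where $c(a,b)=r^{\nu(ab)}\xi^{\nu(a)-\nu(b)}$. The Riesz product $W(t)\coloneqq\mc W(\frac12+it)$ will play the role of the square of a resonator.

\begin{lemma}\label{weight}
For all real $\sigma,t,t'$ and $U>0$ we have $0<W(t)\leqs D$ and
\[
|\mc W(\sigma+it)|\leqs D^{|\sigma-1/2|}W(t),\qquad W(t')\leqs e^{P|t-t'|}W(t),\qquad\int_t^{t+U}W=U+O(D^2).
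\]
\end{lemma}

\begin{proof}
Each factor of $W(t)$ lies in $[\frac12,\frac32]$. Moving from $\frac12+it$ to $\sigma+it$ changes the factor at $p$ by at most $\frac12\sinh x$, where $x=|\sigma-\frac12|\log p$. Its modulus is therefore multiplied by at most $1+\sinh x\leqs e^x$. The logarithmic derivative in $t$ of the factor at $p$ of $W(t)$ has modulus at most $\log p$, which gives the second estimate. The last one holds because $\sum|c(a,b)|\leqs D$, and $|\log(a/b)|\geqs1/D$ unless $a=b=1$.
\end{proof}

The sums that we need to make large are
\[
F_v(r,\xi)\coloneqq\sum_{ab\mid D}c(a,b)\Big(\frac ba\Big)^{v-1/2}\frac{\mu(b)}{\phi(b)}\,e\Big(-\frac{a\bar b}q\Big),\qquad b\bar b\equiv1\pmod q.
\]
The main case is $v=1$. The second term in the next lemma allows for an exceptional zero.

\begin{lemma}\label{extremal}
Fix $\varepsilon>0$. Suppose that $1-1/P\leqs v\leqs1$ and $0\leqs\lambda q^{1-v}\leqs1-q^{-\varepsilon}$. If $q$ is large in terms of $B$ and $\varepsilon$, then there are $r\in[-\frac14,\frac14]$ and $\xi$ with $|\xi|=1$ such that
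\[
|F_1(r,\xi)-\lambda F_v(r,\xi)|\geqs q^{1/2-1/B-4\varepsilon}.
\]
\end{lemma}

\begin{proof}
Write $F=F_1-\lambda F_v$, and let $k$ be the largest integer with $P^k\leqs q/6$. Then $k\sim\log q/(B\log_2q)$, and so
\begin{equation}\label{sizes}
P^k=q^{1+o(1)},\qquad k^k=q^{1/B+o(1)},\qquad(\log P)^k=q^{o(1)},\qquad e^{O(k)}=q^{o(1)}.
\end{equation}
We show that $F$ has a large coefficient, and that it is close to a polynomial in $r$ of degree less than $2k$.

Only the pairs with $b=1$ and $\nu(a)=k$ contribute to the coefficient of $r^k\xi^k$ in $F$. This coefficient is therefore
\[
C=\sum_{a\mid D,\ \nu(a)=k}\frac{1-\lambda a^{1-v}}{\sqrt a}\,e\Big(-\frac aq\Big).
\]
Here $a\leqs q/6$, so $\Re e(-a/q)\geqs\frac12$ and $1-\lambda a^{1-v}\geqs q^{-\varepsilon}$. Hence
\begin{equation}\label{coefficient}
|C|\geqs\frac{q^{-\varepsilon}}2\binom{|\mc P|}kP^{-k/2}\geqs\frac{q^{-\varepsilon}}2\bigg(\frac{\sqrt P}{3k\log P}\bigg)^k=q^{1/2-1/B-\varepsilon+o(1)}.
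\end{equation}

For $(m,q)=1$ we have $e(m/q)=n^{-1}\sum_{\chi\bmod q}\tau(\bar\chi)\chi(m)$, where the Gauss sums satisfy $|\tau(\bar\chi)|\leqs\sqrt q$. It follows that
\[
F_v(r,\xi)=\frac1n\sum_{\chi\bmod q}\chi(-1)\tau(\bar\chi)G_\chi(r),\qquad G_\chi(z)\coloneqq\prod_{p\in\mc P}(1+zx_p),
\]
with
\[
x_p=\xi\chi(p)p^{1/2-v}-\overline{\xi\chi(p)}\,\frac{p^{v-1/2}}{p-1}=\frac{2i\Im(\xi\chi(p))}{\sqrt p}+O\Big(\frac{\log P}{P^{3/2}}\Big).
\]
Put $S_\chi=\sum_{p\in\mc P}\chi(p)p^{-1/2}$. Then $\sum x_p=2i\Im(\xi S_\chi)+O(1)$ and $\sum|x_p|^2\ll1$. Since $|1+w|\leqs\exp(\Re w+\frac12|w|^2)$, we obtain
\begin{equation}\label{growth}
|G_\chi(z)|\leqs\exp\big(2|\Im z||S_\chi|+O(|z|+|z|^2)\big)\qquad(z\in\mb C).
\end{equation}
Define $R_\chi$ by $1/R_\chi=|S_\chi|/k+1/\sqrt k$. By \eqref{growth} and Cauchy's estimate on the circle $|z|=R_\chi$, the coefficients of $G_\chi(z)=\sum g_jz^j$ satisfy $|g_j|\leqs e^{O(k)}R_\chi^{-j}$. We claim that
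\begin{equation}\label{taylor}
\Big|G_\chi(r)-\sum_{j<2k}g_jr^j\Big|\leqs e^{O(k)}\Big(\frac{|r|}{R_\chi}\Big)^{2k}\qquad(-1\leqs r\leqs1).
\end{equation}
For $|r|\leqs R_\chi/2$ this follows by summing over $j\geqs2k$. For $|r|>R_\chi/2$ each term on the left is at most $e^{O(k)}(2|r|/R_\chi)^{2k}$, because \eqref{growth} gives $G_\chi(r)\ll1$ for real $r\in[-1,1]$. This proves \eqref{taylor}.

As $P^k<q$, orthogonality gives
\[
\frac1n\sum_{\chi\bmod q}|S_\chi|^{2k}\leqs k!\Big(\sum_{p\in\mc P}\frac1p\Big)^k\leqs k^k,
\]
so the mean of $R_\chi^{-2k}$ is at most $e^{O(k)}k^{-k}$. All of this applies to $F_1$ as well, and $\lambda\leqs1$. Let $Q(r,\xi)$ be the part of $F$ of degree less than $2k$ in $r$, and put $r_0=q^{-2\varepsilon/k}\leqs P^{-2\varepsilon}<\frac14$. We have shown that, for $-r_0\leqs r\leqs r_0$ and $|\xi|=1$,
\begin{equation}\label{remainder}
|F(r,\xi)-Q(r,\xi)|\leqs\sqrt q\,e^{O(k)}r_0^{2k}k^{-k}=q^{1/2-1/B-4\varepsilon+o(1)}.
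\end{equation}

By Bernstein's lemma, a polynomial of degree at most $2k$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^{2k}$ on the unit disc. Together with Cauchy's estimate and \eqref{coefficient}, this gives
\[
\max_{-r_0\leqs r\leqs r_0,\ |\xi|=1}|Q(r,\xi)|\geqs(1+\sqrt2)^{-2k}r_0^k|C|\geqs q^{1/2-1/B-3\varepsilon+o(1)}.
\]
The lemma now follows from \eqref{remainder}.
\end{proof}

\section{Zeros off the critical line}\label{sec:zeros}

We give two bounds for the zeros to the right of the critical line. The first says that there are few of them unless $\zk$ is large on the line. Put $Z(s)\coloneqq\zk(s)(s-1)/s$.

\begin{lemma}\label{jensen}
Let $T_1\geqs q$ be large and $V\geqs1$. Suppose that $|\zk(\frac12+it)|\leqs e^V$ for $0\leqs t\leqs T_1$. Then
\begin{equation}\label{PL}
Z(s)\ll e^V\qquad(\sigma\geqs\tfrac12,\ |t|\leqs T_1/2).
\end{equation}
Moreover, if $0<\delta<\frac1{10}$, $|t_0|\leqs T_1/3$ and $\mc R=[\frac12+\delta,1]\times[t_0,t_0+\delta]$, then $\zk$ has $O(V/\delta)$ zeros in $\mc R$, and
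\[
\iint_{\mc R}\Big|\frac{Z'}Z(s)\Big|\,d\sigma\,dt\ll\frac V\delta.
\]
The implied constants are absolute.
\end{lemma}

\begin{proof}
By conjugation, the hypothesis holds for $|t|\leqs T_1$. For $|t|>T_1$ the convexity bound gives $|\zk(\frac12+it)|\leqs\exp(O(n\log(q|t|)))\leqs\exp(O(|t|\log|t|))$. Hence, by \eqref{right}, if $|u|\leqs T_1/2$ then $Z(s)\exp((s-iu)^2)\ll e^V$ on the lines $\sigma=\frac12$ and $\sigma=3$. The maximum principle between these lines, and \eqref{right} to the right of them, give \eqref{PL}.

Let $s_0=3+it_0$ and $R=\frac52$, and write $z=s-s_0$ and $z_\rho=\rho-s_0$. We have $Z(s_0)\gg1$, and $Z(s)\ll e^V$ for $|z|\leqs R$. Thus Jensen's formula yields
\[
\sum_{|z_\rho|<R}(R-|z_\rho|)\ll V,\qquad\int_0^{2\pi}\big|\log|Z(s_0+Re^{i\theta})|\big|\,d\theta\ll V.
\]
On $\mc R$ we have $|z|\leqs R-\delta/2$, and the bound for the number of zeros follows. By the Poisson--Jensen formula,
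\[
\frac{Z'}Z(s)=\frac1\pi\int_0^{2\pi}\frac{Re^{i\theta}\log|Z(s_0+Re^{i\theta})|}{(Re^{i\theta}-z)^2}\,d\theta+\sum_{|z_\rho|<R}\frac{R^2-|z_\rho|^2}{(z-z_\rho)(R^2-\bar z_\rho z)}.
\]
On $\mc R$ this is $\ll V\delta^{-2}+\delta^{-1}\sum(R-|z_\rho|)/|s-\rho|$. It remains to integrate, noting that $\mc R$ has area less than $\delta$ and that $\iint_{\mc R}|s-\rho|^{-1}d\sigma\,dt\ll1$.
\end{proof}

The second bound is a density estimate weighted by $W$. Without the weight, it is known that a mollifier of length $U^\theta$ saves $U^{2\theta(\sigma-1/2)}$ near the critical line; see Conrey \cite{Con}. We need $\theta>\frac12$ with general coefficients, and we use the following case of \cite[Thm.~1.1(A)]{Wu}. For fixed $\theta<\frac{17}{33}$ there is $\kappa>0$ such that, if $\chi$ is primitive modulo $d$ with $\log d=o(\log U)$, and $|a(h)|\leqs1$, then
\begin{multline}\label{wu}
\int_U^{2U}\bigg|L(\tfrac12+it,\chi)\sum_{h\leqs U^\theta}\frac{a(h)\chi(h)}{h^{1/2+it}}\bigg|^2dt\\
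=U\frac{\phi(d)}d\sum_{\substack{h,h'\leqs U^\theta\\(hh',d)=1}}\frac{a(h)\overline{a(h')}}{[h,h']}\bigg(\log\frac{U(h,h')^2}{hh'}+C_d\bigg)+O(U^{1-\kappa}),
\end{multline}
where $C_d\ll\log 2d$ depends only on $d$.

\begin{lemma}\label{density}
Suppose that $P=o(\log T)$, and put $\delta=1/\log T$. Let $\chi$ be a primitive character whose conductor $d$ divides $q$. Then, uniformly in $r$, $\xi$ and $\sqrt T\leqs U\leqs T^2$, the zeros of $L(s,\chi)$ satisfy
\[
\sum_{U<\gamma\leqs2U,\ \beta\geqs1/2+\delta}U^{1.03(\beta-1/2)}W(\gamma)\ll U(\log T)^7.
\]
\end{lemma}

\begin{proof}
Note that $qD=U^{o(1)}$. Put $X=U^{0.5151}$, where $0.515<0.5151<\frac{17}{33}$, and let
\[
M(s)=\prod_{p\in\mc P}\Big(1-\frac{\chi(p)}{p^s}\Big)\sum_{\substack{m\leqs X\\(m,D)=1}}\frac{\mu(m)\chi(m)}{m^s},\qquad g(s)=\frac{s-1}s\big(L(s,\chi)M(s)-1\big).
\]
Thus $M$ removes exactly the Euler factors at the primes on which $W$ depends. We first show that, uniformly for real $y$,
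\begin{equation}\label{half}
\int_{U/2}^{4U}|L(\tfrac12+it,\chi)M(\tfrac12+it)|^2W(t-y)\,dt\ll U(\log T)^4.
\end{equation}

Since $|r|\leqs\frac14$, we can write $W(t-y)=\prod_{p\in\mc P}|\alpha+\alpha_p\chi(p)p^{-it}|^2$ with $\alpha>0$ and $\alpha^2+|\alpha_p|^2=1$. Define $b_{p,j}$ by
\[
(1-w/\sqrt p)(\alpha+\alpha_pw)=b_{p,0}+b_{p,1}w+b_{p,2}w^2.
\]
The integrand in \eqref{half} then has the shape of the one in \eqref{wu}. The coefficients $a(h)$ are the convolution of $\mu(m)1_{m\leqs X,\,(m,D)=1}$ with the functions $p^j\mapsto p^{j/2}b_{p,j}$ $(0\leqs j\leqs2)$ for $p\in\mc P$. So $|a(h)|\leqs D$, and $a(h)=0$ for $h>XD^2$. We apply \eqref{wu} to $a(h)/D$ on three dyadic intervals, and find that the integral in \eqref{half} is
\[
\ll U\big(|\mc G(0)|\log T+|\mc G'(0)|+1\big),\qquad\mc G(z)\coloneqq\sum_{(hh',d)=1}\frac{a(h)\overline{a(h')}}{[h,h']}\bigg(\frac{(h,h')^2}{hh'}\bigg)^z.
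\]
The sum $\mc G(z)$ factors. For $|z|\leqs\delta$, the part prime to $D$ is $\ll\sum_{m,m'\leqs X}1/[m,m']\ll(\log T)^3$. The factor at $p\in\mc P$ is
\[
\mc G_p(z)=\sum_{0\leqs j,j'\leqs2}b_{p,j}\overline{b_{p,j'}}\,p^{-|j-j'|(1/2+z)}=\mc G_p(0)+O\Big(\frac{\delta\log p}{\sqrt p}\Big).
\]
On $|w|=1$ we have $\sum_{j\in\mb Z}p^{-|j|/2}w^j=(1-1/p)|1-w/\sqrt p|^{-2}$, and therefore
\[
\mc G_p(0)=\Big(1-\frac1p\Big)\int_0^1|\alpha+\alpha_pe(x)|^2dx=1-\frac1p.
\]
Hence $\prod_p|\mc G_p(z)|\leqs\exp(O(\delta\sqrt P))\ll1$. It follows that $\mc G(z)\ll(\log T)^3$ for $|z|\leqs\delta$, so $\mc G'(0)\ll(\log T)^4$, and \eqref{half} is proved.

Now consider
\[
N(z)\coloneqq\int_{U-1}^{2U+1}|e^{z^2}g(z+it)|^2W(t)\,dt\qquad(\tfrac12\leqs\Re z\leqs\tfrac32).
\]
On $\Re z=\frac12$ we have $N(z)\ll U(\log T)^4$. For $|\Im z|\leqs U/4$ this follows from \eqref{half} and Lemma~\ref{weight}, and otherwise from the decay of $e^{z^2}$. The Dirichlet series of $LM-1$ is supported on $m>X$, and its coefficients are bounded by the divisor function. So on $\Re z=\frac32$, the bound $W\leqs D$ and the mean value theorem for Dirichlet series give
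\[
N(z)\ll D(UX^{-2}+X^{-1})(\log T)^3\ll U^{1-1.03}.
\]
Since $N(z)$ is the squared norm of a bounded holomorphic function with values in a Hilbert space, the three lines theorem yields
\begin{equation}\label{interp}
N(\sigma)\ll U^{1-1.03(\sigma-1/2)}(\log T)^4\qquad(\tfrac12\leqs\sigma\leqs\tfrac32).
\end{equation}

At each zero counted in the lemma we have $|g(\rho)|\geqs\frac12$. On the disc $|s-\rho|\leqs\delta$ we have $W(t)\asymp W(\gamma)$ by Lemma~\ref{weight}, and $U^\sigma\asymp U^\beta$. As $|g|^2$ is subharmonic,
\[
U^{1.03(\beta-1/2)}W(\gamma)\ll\delta^{-2}\iint_{|s-\rho|\leqs\delta}U^{1.03(\sigma-1/2)}|g(s)|^2W(t)\,d\sigma\,dt.
\]
Each point lies in $O(\log T)$ of these discs. Summing over $\rho$ and using \eqref{interp} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We treat the two assertions together. Fix $0<\varepsilon<\frac1{10}$. Fix $B$ with $1<B<A/2$ in the unconditional case, and with $1<B<A$ on GRH. The maximum increases with the length of the interval. Changing notation, it is therefore enough to consider the interval $[0,T^3]$, where from now on in this section
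\[
T\coloneqq\exp\big(\tfrac13(\log q)^A\big),\qquad\delta\coloneqq1/\log T.
\]
Thus $\log T=q^{o(1)}$, $P=o(\log T)$ and $qD=T^{o(1)}$. In the unconditional case we even have $P=o(\sqrt{\log T})$.

We recall the prime number theorem for progressions in Page's form \cite[Chs.~14, 20]{Dav}. There is an absolute $c>0$ such that, for $d\leqs\exp(\sqrt{\log T})$, $(h,d)=1$ and $y\geqs\sqrt T$,
\begin{equation}\label{page}
\psi(y;d,h)=\frac1{\phi(d)}\Big(y-1_{q_1\mid d}\,\chi_1(h)\frac{y^{\beta_1}}{\beta_1}\Big)+O\big(ye^{-c\sqrt{\log T}}\big).
\end{equation}
Here $\chi_1$ is an exceptional real primitive character, of conductor $q_1$, which depends only on $T$ and has a real zero $\beta_1=1-O(1/\sqrt{\log T})$. If there is no such character, its term is omitted. On GRH the term is omitted and the error is $O(\sqrt y\log^2(dy))$ for every $d$.

Let $\mc P$ consist of the primes in $(P/2,P]$ not dividing $q$, except that if some of these divide $q_1$ we remove one of them. Then
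\begin{equation}\label{exc}
b\mid D\ \text{ and }\ q_1\mid qb\quad\Longrightarrow\quad q_1\mid q.
\end{equation}
With $w\coloneqq1/T+i$, our test function and its integral are
\[
H(s)\coloneqq\Gamma(s)\Big(\frac{2\pi w}q\Big)^{-s}\mc W(s),\qquad I\coloneqq-\frac1{2\pi i}\int_{(3/2)}\frac{\zk'}{\zk}(s)H(s)\,ds.
\]
We have $0<\arg w\leqs\frac\pi2-\frac1{2T}$. So Stirling's formula and Lemma~\ref{weight} give
\begin{equation}\label{H}
H(s)\ll\sqrt q\,\big(qD(1+|t|)\big)^{\sigma-1/2}e^{-|t|/2T}W(t)\qquad(\tfrac12\leqs\sigma\leqs\tfrac32),
\end{equation}
with an additional factor $e^{-|t|}$ when $t<0$.

\begin{lemma}\label{primes}
There is a choice of $r$ and $\xi$ for which $|I|\gg Tq^{3/2-1/B-4\varepsilon}$.
\end{lemma}

\begin{proof}
Mellin inversion gives
\[
I=\sum_{ab\mid D}c(a,b)\Big(\frac ab\Big)^{1/2}\sum_m\Lambda_{\mb K}(m)\,e\Big(-\frac{ma}{qb}\Big)e^{-m/x},\qquad x\coloneqq\frac{qbT}{2\pi a}.
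\]
The terms with $(m,qb)>1$ contribute $O(n\log^2T)$ to the inner sum. In the others, $\Lambda_{\mb K}(m)$ is $n\Lambda(m)$ if $m\equiv1\pmod q$ and zero otherwise. We split them into classes $h$ modulo $qb$, and apply \eqref{page} with partial summation.

Let $\iota=1$ if $\chi_1$ exists and $q_1\mid q$, and let $\iota=0$ otherwise. By \eqref{exc} the exceptional term occurs only if $\iota=1$, and then $\chi_1(h)=1$. Since $(b,aq)=1$, the Chinese remainder theorem and the evaluation of Ramanujan's sum give
\[
\sum_{\substack{h\bmod qb,\ (h,b)=1\\h\equiv1\ (\mathrm{mod}\ q)}}e\Big(-\frac{ha}{qb}\Big)=\mu(b)\,e\Big(-\frac{a\bar b}q\Big).
\]
The inner sum is therefore
\[
\frac{\mu(b)}{\phi(b)}\,e\Big(-\frac{a\bar b}q\Big)\big(x-\iota\,\Gamma(\beta_1)x^{\beta_1}\big)+O\big((qD)^{O(1)}Te^{-c\sqrt{\log T}}\big).
\]
On GRH the error is $T^{1/2+o(1)}$ instead. In both cases the errors contribute $O(T)$ to $I$, by our choice of $B$. Hence
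\[
I=\frac{qT}{2\pi}\big(F_1(r,\xi)-\lambda F_v(r,\xi)\big)+O(T),
\]
where $(\lambda,v)=(0,1)$ if $\iota=0$, and $(\lambda,v)=(\Gamma(\beta_1)(qT/2\pi)^{\beta_1-1},\beta_1)$ if $\iota=1$. In the latter case $1-v\leqs1/P$. Also $1-v\gg q^{-\varepsilon/2}$ by Siegel's theorem, so that
\[
\lambda q^{1-v}=\exp\big(-(1-v)(\log T+O(1))\big)\leqs1-q^{-\varepsilon}.
\]
The result now follows from Lemma~\ref{extremal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $r$ and $\xi$ as in Lemma~\ref{primes}, and put
\[
V=\max\Big(1,\ \max_{t\in[0,T^3]}\log|\zk(\tfrac12+it)|\Big).
\]
Then Lemma~\ref{jensen} applies with $T_1=T^3$. We shall bound $I$ from above in terms of $V$.

Each factor in \eqref{factor} has $O(\log T)$ zeros with ordinates in any unit interval contained in $[0,2T^2]$. So there is $T'\in[T^2-1,T^2]$ such that $\zk'/\zk(\sigma\pm iT')\ll(n\log T)^2$ for $\frac12\leqs\sigma\leqs\frac32$. Let $\sigma_0\in[\frac12+\delta,\frac12+2\delta]$ be different from the real parts of the zeros, and move the part $|t|\leqs T'$ of the contour to $\sigma=\sigma_0$. By \eqref{H}, the horizontal segments and the tails contribute $O(1)$, and the pole at $s=1$ contributes $T^{o(1)}$. Thus
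\begin{equation}\label{shift}
|I|\leqs\int_{-T^2}^{T^2}\Big|\frac{\zk'}{\zk}(\sigma_0+it)H(\sigma_0+it)\Big|\,dt+\sum_{|\gamma|\leqs T^2,\ \beta\geqs1/2+\delta}|H(\rho)|+T^{o(1)}.
\end{equation}

In the integral we have $\zk'/\zk=Z'/Z+O(1)$ and $H(\sigma_0+it)\ll\sqrt q\,e^{-|t|/2T}W(t)$. By Lemma~\ref{weight}, this majorant varies by a bounded factor on each interval of length $\delta$. We cut the range of $t$ into such intervals, average over $\sigma_0$, and apply Lemma~\ref{jensen}. This shows that for some $\sigma_0$ the integral is
\[
\ll\sqrt q\,V\delta^{-3}\int_{\mb R}e^{-|t|/2T}W(t)\,dt\ll\sqrt q\,VT(\log T)^3.
\]
On GRH the sum in \eqref{shift} is empty, and Lemma~\ref{primes} gives $V\geqs q^{1-1/B-4\varepsilon-o(1)}$. Taking $B$ close to $A$ and $\varepsilon$ small proves the conditional assertion.

It remains to estimate the sum over zeros unconditionally. By \eqref{H}, the zeros with $\gamma\leqs\sqrt T$ contribute at most $T^{3/4+o(1)}$. For $U=2^j\sqrt T\leqs T^2$ with $j\geqs0$, let $\sum_U$ denote a sum over the zeros of $\zk$ with $U<\gamma\leqs2U$ and $\beta\geqs\frac12+\delta$. Lemmas~\ref{weight} and~\ref{jensen} give
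\[
\sum\nolimits_UW(\gamma)\ll V\delta^{-2}\int_U^{2U+1}W(t)\,dt\ll VU(\log T)^2.
\]
Since $\frac{35}{34}<1.03$ and $qD=U^{o(1)}$, Lemma~\ref{density}, applied to each factor in \eqref{factor}, gives
\[
\sum\nolimits_U\big(qD(1+\gamma)\big)^{\frac{35}{34}(\beta-1/2)}W(\gamma)\ll nU(\log T)^7.
\]
By \eqref{H} and H\"older's inequality, therefore,
\[
\sum\nolimits_U|H(\rho)|\ll\sqrt q\,Ue^{-U/2T}(\log T)^7V^{1/35}n^{34/35}.
\]
We sum over $U$, insert the result in \eqref{shift}, and compare with Lemma~\ref{primes}. This yields
\[
q^{1-1/B-4\varepsilon}\ll(\log T)^7\big(V+V^{1/35}q^{34/35}\big),
\]
so that $V\geqs q^{1-35/B-140\varepsilon-o(1)}$. Taking $B$ close to $A/2$ and $\varepsilon$ small completes the proof.
\end{proof}

\section{Proof of Theorem \ref{small}}\label{sec:small}

We return to the interval $[0,T]$. As in \cite{BT}, the factor $\sqrt2$ comes from letting each prime appear in the resonator with either of the exponents $\pm1$. We avoid the usual discretisation by taking the coefficients from a Perron eigenvector. This device is known from linear programming bounds for codes; see \cite{NS}.

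\begin{lemma}\label{resonance}
Fix $0<\varepsilon<\frac1{10}$. Let $T$ be large and $q\leqs\log T$. Let $\mc Q$ be a finite set of primes $p\equiv1\pmod q$, let $0<f(p)\leqs e^{-1/\varepsilon}$ for $p\in\mc Q$, and put $u(p)=nf(p)/\sqrt p$. Suppose that
\begin{equation}\label{budget}
2\sum_{p\in\mc Q}\big(f(p)^2+u(p)\big)\log\frac1{f(p)^2}\leqs(1-4\varepsilon)\log T,\qquad2\sum_{p\in\mc Q}u(p)\log p\leqs\varepsilon^2\log T.
\end{equation}
If $V\geqs1$ and $|\zk(\frac12+it)|\leqs e^V$ on $[0,T]$, then
\[
e^V\gg_\varepsilon\frac1{\log T}\prod_{p\in\mc Q}\Big(1+\frac{2u(p)}{1+2f(p)^2}\Big).
\]
\end{lemma}

\begin{proof}
For a rational number $m=\prod_{p\in\mc Q}p^{e_p}$ with all $e_p\in\{0,\pm1\}$, put $f(m)=\prod f(p)^{|e_p|}$. Put $f(m)=0$ for all other positive rationals. Since $\log(1/f(p)^2)\geqs2/\varepsilon$, the first condition in \eqref{budget} gives
\[
\Pi\coloneqq\sum_mf(m)^2=\prod_{p\in\mc Q}(1+2f(p)^2)\leqs T^\varepsilon.
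\]
Hence $\mc M\coloneqq\{m:f(m)^2\geqs T^{-1+2\varepsilon}\}$ has at most $T^{1-\varepsilon}$ elements.

Write $\zk(s)=\sum a_{\mb K}(\ell)\ell^{-s}$ and $X=T^\varepsilon$. Let $b(\ell)=a_{\mb K}(\ell)\ell^{-1/2}e^{-\ell/X}$ for $\ell\in\mb N$, and let $b$ vanish at other rationals. The matrix $(b(m/m')+b(m'/m))_{m,m'\in\mc M}$ is symmetric with nonnegative entries. Its largest eigenvalue $\lambda$ therefore has a nonnegative unit eigenvector $(r(m))$. Set
\[
R(t)=\sum_{m\in\mc M}r(m)m^{-it},\qquad E(t)=\sum_{\ell\geqs1}b(\ell)\ell^{-it},\qquad\Phi(t)=\exp\Big(-\frac{(t\log T)^2}{2T^2}\Big).
\]
Then $2R(t)\Re E(t)-\lambda R(t)$ is a series in the functions $m^{-it}$ with nonnegative coefficients. As $\Phi$ has a positive Fourier transform,
\begin{equation}\label{positive}
2\int_{\mb R}\Re E(t)\,|R(t)|^2\Phi(t)\,dt\geqs\lambda J,\qquad J\coloneqq\int_{\mb R}|R(t)|^2\Phi(t)\,dt\geqs\frac T{\log T}.
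\end{equation}

In the formula $E(t)=\frac1{2\pi i}\int_{(1)}\zk(\frac12+it+z)\Gamma(z)X^zdz$ we move the contour to $\Re z=1/\log T$. Suppose that $|t|\leqs T/4$. We use \eqref{PL} for the residue and for $|\Im z|\leqs T/4$, and the convexity bound elsewhere. This gives
\[
E(t)\ll e^V\big(\log T+X^{1/2}e^{-|t|}\big).
\]
For $|t|>T/4$ we use $|E(t)|\leqs E(0)$ and the decay of $\Phi$. Since $|R(t)|^2\leqs|\mc M|$, the first integral in \eqref{positive} is $\ll e^V(J\log T+X^{1/2}|\mc M|)\ll e^VJ\log T$. Thus $\lambda\ll e^V\log T$.

To bound $\lambda$ from below, we test the matrix against $(f(m))_{m\in\mc M}$. As $a_{\mb K}(p)=n$ for $p\in\mc Q$, we get
\[
\lambda\gg\frac1\Pi\sum_{\substack{m,\,\ell m\in\mc M\\\ell\leqs X}}\frac{\mu^2(\ell)n^{\nu(\ell)}}{\sqrt\ell}f(m)f(\ell m).
\]
Without the restrictions on $m$, $\ell m$ and $\ell$, the sum would equal $\prod_{p\in\mc Q}(1+2f(p)^2+2u(p))$. Normalise the terms of this unrestricted sum to a probability distribution on pairs $(\ell,m)$. A prime $p$ occurs in $m$ or in $\ell m$ with probability at most $2f(p)^2+2u(p)$, and it divides $\ell$ with probability at most $2u(p)$. By \eqref{budget} and Markov's inequality, $m$ and $\ell m$ fail to both lie in $\mc M$ with probability at most $(1-4\varepsilon)/(1-2\varepsilon)\leqs1-2\varepsilon$, and $\ell>X$ with probability at most $\varepsilon$. So the restricted sum is at least $\varepsilon$ times the unrestricted one, and the lemma follows.
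\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For \eqref{root2}, put $y=n\log T$ and $L=\log y$. Then $L\sim\log(q\log T)$ and $\log L\sim\log_3T$. We have $\pi(x;q,1)\sim x/(n\log x)$ uniformly for $x\geqs y$. For $q\ll(\log_2T)^A$ this is the Siegel--Walfisz theorem. For $q\leqs(\log T)^{1-\eta}$ it follows from GRH, since then $q\leqs y^{1/2-\eta/5}$.

Fix a small $\varepsilon>0$, and let $\mc Q$ be the set of primes $p\equiv1\pmod q$ with $L^\varepsilon<\log(p/y)\leqs L^{1-\varepsilon}$. Partial summation gives
\[
\Sigma\coloneqq\sum_{p\in\mc Q}\frac1{p\log(p/y)}\sim\frac{(1-2\varepsilon)\log L}{nL}.
\]
Following \cite{BS1,BDHHS}, we take
\[
f(p)=\frac K{\sqrt p\log(p/y)},\qquad\text{where }2K^2\Sigma=(1-5\varepsilon)\log T.
\]
Then $K^2\asymp yL/\log L$. So, uniformly on $\mc Q$, we have $\log(1/f(p)^2)\sim\log(p/y)\to\infty$ and $u(p)/f(p)^2\ll L\sqrt{n/\log T}=o(1)$. This verifies the first condition in \eqref{budget}. Moreover
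\[
2\sum_{p\in\mc Q}u(p)=2nK\Sigma\sim\sqrt{2(1-5\varepsilon)(1-2\varepsilon)}\sqrt{\frac{n\log T\log L}L}.
\]
Since $\log p\leqs2L$ on $\mc Q$, the second condition holds too. The product in Lemma~\ref{resonance} is $\exp((2+o(1))\sum u(p))$, and \eqref{root2} follows as $\varepsilon\to0$.

For \eqref{middle}, put instead $L=q^\eta+\log_2T$, so that $nL=o(\log T)$. Let $\mc Q$ be the set of primes $p\equiv1\pmod q$ in $(e^{3L},e^{6L}]$. The Siegel--Walfisz theorem gives $\sum_{p\in\mc Q}1/p\sim(\log2)/n$. Take $\varepsilon=\frac1{20}$ and $f(p)=K/\sqrt p$, where $K^2=n\log T/(12L)$. Then $f(p)=o(1)$ and $u(p)/f(p)^2=n/K=o(1)$. The left-hand sides in \eqref{budget} are at most $(\log2+o(1))\log T$ and $O(KL)=o(\log T)$ respectively. Lemma~\ref{resonance} now gives $V\geqs(2\log2+o(1))K$, which proves \eqref{middle}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Fix a small $\eta>0$. If $q\leqs(\log T)^{1-\eta}$, then $n\leqs\sqrt{n\log T}$, and the right-hand side of \eqref{middle} exceeds $(n\log T)^{1/2-\eta}$. Otherwise $q\to\infty$ and $\sqrt{n\log T}\leqs q^{1+\eta}$, and Theorem~\ref{main} with $A$ large gives the lower bound $n^{1-\eta}$. Letting $\eta\to0$ proves the first assertion. For the second, the convexity bound shows that $\log|\zk(\frac12+it)|\leqs O(n\log(qT))$ on $[0,T]$, and this is $n^{1+o(1)}$ when $\log q/\log_2T\to\infty$.
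\end{proof}

\begin{thebibliography}{99}

\bibitem{A} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. \textbf{365} (2016), 473--496.

\bibitem{BCR} S. Bettin, V. Chandee and M. Radziwi\l\l, \emph{The mean square of the product of the Riemann zeta-function with Dirichlet polynomials}, J. Reine Angew. Math. \textbf{729} (2017), 51--79.

\bibitem{BDHHS} A. Bondarenko, P. Darbar, M. V. Hagen, W. Heap and K. Seip, \emph{A dichotomy for extreme values of zeta and Dirichlet $L$-functions}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2302.08285.

\bibitem{BS1} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

\bibitem{BS2} A. Bondarenko and K. Seip, \emph{Extreme values of the Riemann zeta function and its argument}, Math. Ann. \textbf{372} (2018), 999--1015.

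\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. \textbf{119} (2019), 104--134.

\bibitem{Con} J. B. Conrey, \emph{At least two fifths of the zeros of the Riemann zeta function are on the critical line}, Bull. Amer. Math. Soc. \textbf{20} (1989), 79--81.

\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{DYZ} Z. Dong, Q. Yang and S. Zhao, \emph{Extreme values of Dirichlet $L$-functions on the critical line with a growing prime modulus}, arXiv:2610.02709.

\bibitem{FGH} D. W. Farmer, S. M. Gonek and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. \textbf{609} (2007), 215--236.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. \textbf{14} (2001), 365--397.

\bibitem{HL} W. Heap and J. Li, \emph{Simultaneous extreme values of zeta and $L$-functions}, arXiv:2306.07777.

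\bibitem{Li} J. Li, \emph{Extreme values of $L$-functions}, PhD thesis, University of Illinois at Urbana--Champaign, 2018.

\bibitem{Lin} Yu. V. Linnik, \emph{On the expression of $L$-series by means of the $\zeta$-function}, Dokl. Akad. Nauk SSSR \textbf{57} (1947), 435--437.

\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. \textbf{41} (2009), 199--207.

\bibitem{F} P. Nyadjo Fonga, \emph{Extreme values of the Dedekind zeta function on the critical line}, arXiv:2307.07272.

\bibitem{Sound} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\bibitem{Spr} V. G. Sprind\v zuk, \emph{The vertical distribution of zeros of the zeta function and the extended Riemann hypothesis}, Acta Arith. \textbf{27} (1975), 317--332.

\bibitem{Wu} X. Wu, \emph{The twisted mean square and critical zeros of Dirichlet $L$-functions}, Math. Z. \textbf{293} (2019), 825--865; arXiv:1802.09704.

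\end{thebibliography}

\end{document}
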